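\documentclass[12pt,aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\stR}{{\tilde t_R}}
\newcommand{\sNR}{{\tilde N_R}}
\newcommand{\Mst}{M_{\tilde t}}
\newcommand{\MH}{M_{\tilde H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Exact Seesaw Limits on Stop Decay into Right-handed Sneutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar top whose only lighter superpartners are right-handed sneutrinos decays through the neutrino Yukawa couplings. It is expected to produce displaced vertices, with unequal rates for $e$, $\mu$ and $\tau$. We determine what the light neutrino mass matrix implies for these observables, for three right-handed neutrinos with arbitrary Yukawa texture and sneutrino spectrum. We obtain all linear inequalities obeyed by the three partial widths, with their best constants. The extreme lifetimes at any given flavor composition follow from a $3\times3$ eigenvalue problem, and the allowed region is found exactly when a single sneutrino is accessible. For degenerate spectra the existing upper limit on the lifetime improves by a factor of at least 3.4, and by a factor of 11 in an example that uses flavor information. Some flavor compositions also imply a lower limit on the lifetime, and so force a displaced decay.
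\end{abstract}

\maketitle

\section{Introduction}

The seesaw mechanism~\cite{seesaw} accounts for neutrino masses with gauge singlet fermions whose Majorana masses are not fixed by oscillation data. If those masses are near the weak scale and nature is supersymmetric, the scalar partners $\sNR$ of the singlets can be the lightest supersymmetric particles (LSPs). With $R$-parity conserved, the next-to-lightest one (NLSP) then decays only through the small neutrino Yukawa matrix $Y$.

De Gouv\^ea, Gopalakrishna and Porod~\cite{GGP} studied this situation for a stop NLSP, which decays as $\stR\to b\,\ell^+\sNR$. Taking $Y\sim10^{-6}$, they found decay lengths from millimeters to meters, and they anticipated different rates for the three lepton flavors. The Dirac limit, in which the stop leaves the detector, was treated in~\cite{CGM}.

These expectations rest on a typical size for $Y$. At fixed light and heavy masses and fixed mixing, however, $Y$ still depends on a complex orthogonal matrix~\cite{CI}, which has six real parameters and unbounded entries. One would like to know which statements about lifetime and flavor hold for all of its values.

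The strongest such statement that we know for sneutrino LSPs is due to Cheung, Hall and Pinner~\cite{CHP}. If the NLSP width into charged leptons is $\Gamma_\ell=F\Tr Y^\dagger Y$, with $F$ a kinematic factor, their Eq.~(16) reads
\begin{equation}
\Gamma_\ell\ \ge\ \frac{F}{v_u^2}\,\frac{\big(\sum_i m_i^2\big)^{1/2}}{\sum_j M_j^{-1}}\ ,
\label{CHP}
\end{equation}
where $m_i$ and $M_j$ are the light and heavy neutrino masses. This bound carries no flavor information, and it is never saturated.

More is known about the related problem of heavy neutrino mixing. There is a floor on the total mixing (see, e.g.,~\cite{floor}), a bound for each heavy state~\cite{Drewes}, and a bound for each single flavor~\cite{Krasnov}. For three heavy neutrinos, the allowed flavor ratios have been mapped by scanning explicit parametrizations~\cite{Krasnov,DGKW}. Flavor strengths have also been proposed as a test of the number of heavy neutrinos~\cite{grouped}.

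Here we treat lifetime and flavor together, analytically, for any spectrum. The main result, Eq.~(\ref{main}), is the complete set of linear inequalities among the partial widths $\Gamma_e,\Gamma_\mu,\Gamma_\tau$. It includes the sharp form of Eq.~(\ref{CHP}) and the single-flavor bound as special cases. It also includes inequalities with a negative coefficient, which restrict the flavor composition and can bound the lifetime from below. The matrix inequality behind it is a close relative of trace minimization principles for an indefinite metric~\cite{trace}. We prove it directly, and claim novelty only for the resulting seesaw limits.

In Sec.~\ref{decay} we reduce the dependence on the superpartner spectrum to three numbers. Sec.~\ref{limits} contains the limits, and Sec.~\ref{LHC} evaluates them for LHC masses. Other particles are considered in Sec.~\ref{other}, and we conclude in Sec.~\ref{concl}. The model, the decay integral and the main proofs are given in Apps.~\ref{model}, \ref{width} and \ref{proofs}.

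\section{$\stR$ decay to $\sNR$}
\label{decay}

We take three right-handed neutrinos with an invertible Majorana mass matrix $M_N$. In the charged lepton mass basis, the light neutrino mass matrix is
\begin{equation}
m=v_u^2\,Y^TM_N^{-1}Y=A^TA\ ,\qquad A\equiv\diag(\sqrt{m_1},\sqrt{m_2},\sqrt{m_3})\,U^\dagger\ ,
\label{seesaw}
\end{equation}
where $U$ is the lepton mixing matrix, including Majorana phases. At most one $m_i$ vanishes.

Let $\Gamma_\alpha$ be the width for $\tilde t\to b\,\ell_\alpha^+\sNR$, summed over sneutrinos. At order $Y^2$,
\begin{equation}
\Gamma_\alpha=(Y^\dagger KY)_{\alpha\alpha}\ ,
\label{Kform}
\end{equation}
with a positive semidefinite Hermitian matrix $K$ that is independent of $Y$ and of $\alpha$. This form holds whenever $Y$ is the only source of lepton flavor breaking in the decay (App.~\ref{model}). Stop mixing, gaugino exchange and QCD corrections change only $K$. We write
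\begin{equation}
\Gamma_\ell=\sum_\alpha\Gamma_\alpha\ ,\qquad f_\alpha=\Gamma_\alpha/\Gamma_\ell\ ,
\end{equation}
and call $f$ the flavor composition. The lifetime is $\tau=B_\ell/\Gamma_\ell$, where $B_\ell$ is the branching ratio into these channels.

For a pure $\stR$ and pure higgsino exchange, the limit used in~\cite{GGP}, $K$ is explicit. Expand the singlet scalars in real mass eigenstates $s_a$ of mass $\tilde m_a$, as $\tilde N^c_I=\sum_{a=1}^6S_{Ia}s_a/\sqrt2$ with $SS^\dagger=2$. At tree level,
\begin{equation}
K_{IJ}=\frac12\sum_aF(\tilde m_a)\,S^*_{Ia}S_{Ja}\ ,\qquad
F(\tilde m)=\frac{|Y_t|^2\Mst}{512\pi^3}\,
I\!\left(\frac{\tilde m^2}{\Mst^2},\frac{\MH^2}{\Mst^2}\right),
\label{Ktree}
\end{equation}
and $F=0$ for closed channels. The function $I$ is given in closed form in Eq.~(\ref{Iclosed}). In the same limit the only other three-body mode is $t\,\nu\sNR$, and $1/2\le B_\ell\le1$ (App.~\ref{width}).

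The spectrum enters all that follows through three dimensionless numbers,
\begin{equation}
0\le\kappa_1\le\kappa_2\le\kappa_3\ :\quad\text{the singular values of}\quad
K^{1/2}M_N(K^{1/2})^T/v_u^2\ .
\label{kappa}
\end{equation}
If the sneutrinos are aligned with the heavy neutrinos, these are the numbers $F(\tilde m_I)M_I/v_u^2$. If all sneutrinos are lighter than some $\tilde m<\Mst$, then $K\ge F(\tilde m)$. In that case $\kappa_i\ge F(\tilde m)M_i/v_u^2$, with the $M_i$ in increasing order, whatever the sneutrino mixing.

For $K>0$, we show in App.~\ref{model} that the widths compatible with Eq.~(\ref{seesaw}) are exactly
\begin{equation}
\Gamma_\alpha=\sum_i\kappa_i|Z_{i\alpha}|^2\ ,\qquad Z=RA\ ,\qquad R\in O(3,\mathbb C)\ .
\label{normal}
\end{equation}
The task is to eliminate $R$.

\section{Lifetime and lepton flavor}
\label{limits}

Call a nonzero complex row vector $z$ null if $zz^T=0$, and define
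\begin{equation}
\cP=\Big\{f:\ f_\alpha=|(zA)_\alpha|^2/|zA|^2\ \text{ for some null } z\Big\}\ .
\label{P}
\end{equation}
This compact region depends only on $m$. It consists of the compositions reached as $R$ becomes large, parametrized for instance in~\cite{DGKW}, and we call it the prompt region.

\subsection{The complete set of linear inequalities}

Call a real weight vector $w=(w_e,w_\mu,w_\tau)$ admissible if $w\cdot f\ge0$ for all $f\in\cP$, and strictly admissible if $w\cdot f>0$ there. Nonnegative weights are always admissible. Let $W=\diag(w)$.

\medskip\noindent{\bf Theorem 1.} {\it For admissible $w$, the eigenvalues $g_1^2\ge g_2^2\ge g_3^2$ of $Wm^*Wm$ are real and nonnegative. Choose $g_1,g_2\ge0$, and give $g_3$ the sign of $w_ew_\mu w_\tau$. Then every $Y$ that satisfies Eq.~(\ref{seesaw}) obeys
\begin{equation}
\boxed{\ w_e\Gamma_e+w_\mu\Gamma_\mu+w_\tau\Gamma_\tau\ \ge\ \kappa_1g_1+\kappa_2g_2+\kappa_3g_3\ }
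\label{main}
\end{equation}
For $K>0$, the right-hand side is the infimum over $Y$, and it is attained if $w$ is strictly admissible. For $K>0$ and non-admissible $w$, the left-hand side is unbounded below.}
\medskip

The proof is in App.~\ref{proofs}. For $K>0$ the theorem says that Eq.~(\ref{main}) describes the closed convex hull of the allowed widths: no constant can be improved, and no linear inequality is missing.

Admissibility can be tested without constructing $\cP$. The admissible weights form a convex cone, with $g_2+g_3>0$ inside and $g_2+g_3=0$ on the boundary. Along a straight line from $(1,1,1)$, the weights therefore remain admissible until $g_2+g_3$ first vanishes.

We now draw three consequences.

{\it (a) The longest lifetime.} Let $m_{(1)}\ge m_{(2)}\ge m_{(3)}$ be the ordered light masses. The choice $w=(1,1,1)$ gives
\begin{equation}
\Gamma_\ell\ \ge\ \kappa_1m_{(1)}+\kappa_2m_{(2)}+\kappa_3m_{(3)}\ .
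\label{total}
\end{equation}
Equality holds when $R$ is the permutation that realizes this pairing. For $K=F\cdot1$ the right-hand side is at least $FM_1\sum_im_i/v_u^2$, which always exceeds that of Eq.~(\ref{CHP}). For degenerate $M_i$ the gain is $3\sum_im_i/(\sum_im_i^2)^{1/2}$. With a massless lightest neutrino this is $3.47$ for normal ordering (NO) and $4.24$ for inverted ordering (IO), and it grows with the lightest mass.

{\it (b) Electrons and muons.} The choice $w=(1,0,0)$ gives $\Gamma_e\ge\kappa_1|m_{ee}|$, the counterpart of the bound in~\cite{Krasnov}, and similarly for the other flavors. For $w=(w_e,w_\mu,0)$ with nonnegative entries, $g_3=0$. The trace and determinant of the $e\mu$ block then give
\begin{equation}
(g_1+g_2)^2=|m_{ee}|^2w_e^2+2Cw_ew_\mu+|m_{\mu\mu}|^2w_\mu^2\ ,\qquad
C=|m_{e\mu}|^2+|m_{ee}m_{\mu\mu}-m_{e\mu}^2|\ .
\end{equation}
Take $w_e=C\Gamma_\mu-|m_{\mu\mu}|^2\Gamma_e$ and $w_\mu=C\Gamma_e-|m_{ee}|^2\Gamma_\mu$. Then $(g_1+g_2)^2=(C^2-|m_{ee}m_{\mu\mu}|^2)\,w\cdot\Gamma$. Since $w\cdot\Gamma\ge\kappa_1(g_1+g_2)$, we find
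\begin{equation}
2C\,\Gamma_e\Gamma_\mu-|m_{\mu\mu}|^2\Gamma_e^2-|m_{ee}|^2\Gamma_\mu^2\ \ge\ \kappa_1^2\left(C^2-|m_{ee}m_{\mu\mu}|^2\right)
\label{emu}
\end{equation}
whenever $|m_{ee}|^2/C\le\Gamma_e/\Gamma_\mu\le C/|m_{\mu\mu}|^2$. This test needs no $\tau$ identification. It also survives when $m_{ee}=0$, where the single-flavor bound on $\Gamma_e$ is empty.

{\it (c) Compositions that force a long lifetime.} Suppose that $f$ lies outside the convex hull of $\cP$. Then some admissible $w$ has $w\cdot f<0$. Using $g_1\ge g_2\ge|g_3|$ in Eq.~(\ref{main}),
\begin{equation}
\Gamma_\ell\ \le\ (\kappa_3-\kappa_1-\kappa_2)\,\frac{|g_3|}{|w\cdot f|}\ .
\label{upper}
\end{equation}
If $\kappa_3\le\kappa_1+\kappa_2$, as for a roughly degenerate spectrum, such a composition cannot occur at any lifetime. Otherwise it can occur only if the decay is slow enough.

\subsection{Limits independent of the CP phases}

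The matrix $m$ contains unmeasured phases, which can be eliminated as follows. Choose real $d_1,d_2,d_3$ with $d_i+d_j\ge0$ for $i\ne j$, and a number $x$ such that the real matrix
\begin{equation}
(x-d_i/m_i)\,\delta_{ij}-|U_{ei}||U_{ej}|
\label{psd}
\end{equation}
is positive semidefinite. By the Cauchy--Schwarz inequality, it suffices that
\begin{equation}
x>\frac{d_i}{m_i}\ \text{ for all } i\ ,\qquad\sum_i\frac{|U_{ei}|^2}{x-d_i/m_i}\le1\ .
\label{secular}
\end{equation}
For a massless neutrino, set its $d_i$ to zero and omit that index from these conditions.

With $w=(x-1,x,x)$, the condition on Eq.~(\ref{psd}) gives $AWA^\dagger\ge\diag(d)$. The Lemma of App.~\ref{proofs}, applied to $\diag(d)$, then yields
\begin{equation}
(x-f_e)\,\Gamma_\ell\ \ge\ \kappa_1d_{(1)}+\kappa_2d_{(2)}+\kappa_3d_{(3)}\ ,
\label{phasefree}
\end{equation}
with the $d_{(i)}$ in decreasing order. The same holds for $\mu$ and $\tau$, with the corresponding row of $U$.

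For NO with $m_1>0$, take $d=\lambda(-1,1,1)$ with $\lambda\ge0$. Let $x(\lambda)$ be the largest eigenvalue of $|U_{ei}||U_{ej}|+\delta_{ij}d_i/m_i$. Then
\begin{equation}
\big[f_e-x(\lambda)\big]\,\Gamma_\ell\ \le\ \lambda\,(\kappa_3-\kappa_1-\kappa_2)\ .
\label{electron}
\end{equation}

The threshold $x_*=\min_\lambda x(\lambda)$ cannot be lowered. The eigenvalue $x(\lambda)$ is simple and has a positive unit eigenvector $\xi$. It decreases at $\lambda=0$ because $|U_{e1}|^2>1/2$, and it diverges at large $\lambda$. At its minimum, $dx/d\lambda=0$ gives
\begin{equation}
\frac{\xi_1^2}{m_1}=\frac{\xi_2^2}{m_2}+\frac{\xi_3^2}{m_3}\ ,\qquad
x_*=\Big(\sum_i|U_{ei}|\xi_i\Big)^2 .
\end{equation}
Thus $z=(i\xi_1/\sqrt{m_1},\,\xi_2/\sqrt{m_2},\,\xi_3/\sqrt{m_3})$ is null, with $|zA|=1$. The two Majorana phases can be chosen to align the three terms of $(zA)_e$, and this gives a point of $\cP$ with $f_e=x_*$.

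\subsection{The extreme lifetimes at fixed flavor composition}

The allowed set need not be convex, so linear inequalities may not give the exact ends of the lifetime range. To find those, call $Z$ aligned if $ZWZ^\dagger$ is diagonal for some real $w\neq0$, admissible or not.

\medskip\noindent{\bf Theorem 2.} {\it Let $K>0$, and let $f$ be a composition that occurs for some $Y$. The smallest $\Gamma_\ell$ at this $f$ is attained by an aligned $Z$. If $f\notin\cP$, the width is also bounded above, and its largest value is attained by an aligned $Z$. For almost every $f\in\cP$, arbitrarily large widths occur.\footnote{That is, large within Eq.~(\ref{Kform}), which assumes perturbative couplings.}}
\medskip

The rows $z_i$ of an aligned $Z$ satisfy
\begin{equation}
z_i\,Wm^*Wm=g_i^2\,z_i\ ,\qquad g_i\ \text{real}\ .
\label{eigen}
\end{equation}
For invertible $m$ they are normalized by $z_im^{-1}z_j^T=\delta_{ij}$. When the three eigenvalues are distinct, these conditions fix the rows up to signs and order, and
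\begin{equation}
\Gamma_\alpha=\sum_i\kappa_{\pi(i)}\,|z_{i\alpha}(w)|^2\ ,
\label{sheets}
\end{equation}
where $\pi$ is one of six permutations. At coinciding eigenvalues, the remaining freedom within the eigenspace must be kept.

Equation~(\ref{sheets}) depends only on the two ratios $w_e:w_\mu:w_\tau$, so it describes six surfaces in the space of widths. The extreme lifetimes at composition $f$ occur where the ray $\Gamma_\alpha\propto f_\alpha$ meets these surfaces or their degenerate pieces. This replaces a scan over the noncompact six-dimensional group by two equations in two unknowns.

\subsection{A single accessible sneutrino}

Suppose that only one sneutrino lies below the stop, so that $K=Fkk^\dagger$ for a unit vector $k$. Then $\kappa_1=\kappa_2=0$ and $\kappa_3=F|k^\dagger M_Nk^*|/v_u^2$. Assume that $\kappa_3>0$ and that $m$ is invertible, and define
\begin{equation}
Q_f(\phi)=\Big|\sum_{\alpha,\beta}\sqrt{f_\alpha f_\beta}\,(m^{-1})_{\alpha\beta}\,e^{i(\phi_\alpha+\phi_\beta)}\Big|\ .
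\end{equation}
A pair $(\Gamma_\ell,f)$ is allowed if and only if
\begin{equation}
\min_\phi Q_f(\phi)\ \le\ \frac{\kappa_3}{\Gamma_\ell}\ \le\ \max_\phi Q_f(\phi)\ .
\label{window}
\end{equation}

To see this, put $y=k^\dagger Y$, so that $\Gamma_\alpha=F|y_\alpha|^2$. Equation~(\ref{seesaw}) is equivalent to $Ym^{-1}Y^T=M_N/v_u^2$, and hence
\begin{equation}
y\,m^{-1}y^T=k^\dagger M_Nk^*/v_u^2\ .
\label{quadric}
\end{equation}
Taking moduli gives $\Gamma_\ell Q_f(\arg y)=\kappa_3$, which proves necessity.

Conversely, the continuous function $Q_f$ takes every value between its extremes. If Eq.~(\ref{window}) holds, there is therefore a $y$ with the required moduli that solves Eq.~(\ref{quadric}), after an overall rephasing. By Witt's theorem (App.~\ref{model}), the map $k^\dagger\mapsto y$ extends to an isometry $Y$ between the forms $M_N/v_u^2$ and $m^{-1}$. This $Y$ satisfies Eq.~(\ref{seesaw}).

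The lower end of the window is positive exactly when $f\notin\cP$. For a decay into a single flavor $\alpha$ the window closes, and the width is predicted: $\Gamma_\ell=\kappa_3/|(m^{-1})_{\alpha\alpha}|$.

\section{$\stR$ at the LHC}
\label{LHC}

The numbers in this section are direct evaluations of the formulas above. We use Eq.~(\ref{Ktree}) with $Y_t=1$ and $v_u=174$~GeV; decay lengths scale as $v_u^2/|Y_t|^2$. The oscillation inputs are rounded from~\cite{nufit}: a solar splitting of $7.5\times10^{-5}$~eV$^2$, a largest splitting of $2.5\times10^{-3}$~eV$^2$, and $|U_{ei}|^2=(0.675,\,0.303,\,0.022)$.

The benchmark of~\cite{GGP} is $(\Mst,\MH,\tilde m)=(225,250,100)$~GeV. There $I=0.0524$ and $F=7.4\times10^{-4}$~GeV. A coupling of $4\times10^{-6}$ gives $c\tau=17$~mm, of the order quoted in that paper. With three sneutrinos at this mass and $M_i=100$~GeV, Eq.~(\ref{total}) shows that no Yukawa texture gives more than $1.4$~m.

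Stop searches have since moved to much larger masses. For the two-body decay $\tilde t\to b\mu$, displaced vertex searches have excluded masses up to $1.7$~TeV, and the latest analysis accepts vertices from $1$~mm to $300$~mm from the beam~\cite{ATLAS}. We therefore take
\begin{equation}
\Mst=2~{\rm TeV},\quad\MH=2.2~{\rm TeV},\quad\tilde m=1~{\rm TeV},\quad M_N=500~{\rm GeV}\cdot1\ .
\end{equation}
Then $I=0.0425$ and $F=5.36\times10^{-3}$~GeV. Each accessible aligned sneutrino has $\kappa=8.85\times10^{-5}$, and a width of $\kappa\times1$~meV corresponds to $2.23$~m. Table~\ref{tab} collects the limits.

\begin{table}
\caption{Limits on $c/\Gamma_\ell$ for the 2~TeV stop, valid for every Yukawa texture and all CP phases. The decay length $c\tau$ lies between one half of $c/\Gamma_\ell$ and $c/\Gamma_\ell$ itself.}
\label{tab}
\begin{tabular}{|c|c|c||c|c|}
\hline
Accessible $\sNR$ & Light neutrinos & $f_e$ & Eq.~(\ref{CHP}) & This work\\
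\hline\hline
3 & NO, $m_1=0$ & any & $\le132$ mm & $\le38$ mm\\
3 & IO, $m_3=0$ & any & $\le95$ mm & $\le23$ mm\\
3 & NO, $m_1=0$ & $0.30$ & $\le132$ mm & $\le12$ mm\\
3 & NO, $m_1=1$ meV & $>0.64$ & $\le131$ mm & excluded\\
\hline
1 & NO, $m_1=1$ meV & $0.90$ & not applicable & $0.41$--$2.2$ m\\
1 & NO, $m_1=1$ meV & $1$ & not applicable & $1.4$--$1.6$ m\\
\hline
\end{tabular}
\end{table}

The first two rows follow from Eq.~(\ref{total}), with $\sum_im_i=58.7$ and $99.2$~meV. A nonzero lightest mass only strengthens them. With three accessible sneutrinos, this stop therefore has a decay length of at most a few centimeters, and no choice of $Y$ makes it collider-stable.

The third row uses Eq.~(\ref{phasefree}) with $x=0.35$ and $d=(0,0,0.186\,m_3)$. Equation~(\ref{secular}) holds, since $0.303/0.35+0.022/0.164<1$. The result is $\Gamma_\ell\ge\kappa\times186$~meV, eleven times the value of $\kappa\times16.9$~meV from Eq.~(\ref{CHP}).

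For the remaining rows the masses are $(1,\,8.72,\,50.0)$~meV. We take $d=\lambda(-1,1,1)$ with $\lambda=1.4$~meV, and $x=0.64$. The sum in Eq.~(\ref{secular}) is $0.331+0.632+0.036<1$, so
\begin{equation}
(f_e-0.64)\,\Gamma_\ell\ \le\ 1.4~{\rm meV}\times(\kappa_3-\kappa_1-\kappa_2)\ .
\end{equation}
For three equal $\kappa_i$ this excludes $f_e>0.64$. For a single sneutrino it gives the lower end of the fifth row, whose upper end is Eq.~(\ref{total}). The last row follows from Eq.~(\ref{window}), with $|(m^{-1})_{ee}|=(0.675\pm0.035)~{\rm meV}^{-1}$ as the phases vary. For this neutrino spectrum, an electron-dominated signal must be displaced, and it also indicates a hierarchy among the $\kappa_i$.

The published mass limits do not carry over directly to a three-body decay with missing energy. Converting our results into a mass reach requires a detector study, which we have not done.

\section{Decay and mixing of other particles}
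\label{other}

Section~\ref{limits} used only Eqs.~(\ref{seesaw}) and (\ref{Kform}), so it applies to any observable of that form.

\subsection{Sbottom and gluino}

The modes $\tilde b\to t\,\ell_\alpha^-\sNR$ and $\tilde g\to q\bar q'\ell_\alpha\sNR$ obey Theorems 1 and 2, each with its own $K$. The region $\cP$ and the numbers $g_i$ do not change. The total width of any NLSP that carries no lepton flavor has the form $\Tr Y^\dagger KY$, and so obeys Eq.~(\ref{total}). This includes a neutralino that decays invisibly.

\subsection{Chargino}

For a charged higgsino NLSP, the case for which Eq.~(\ref{CHP}) was derived, one uses $F(\tilde m)=(\MH/32\pi)(1-\tilde m^2/\MH^2)^2$ in Eq.~(\ref{Ktree}). The improvement factors are the same as for the stop.

\subsection{Heavy neutrinos}

The summed mixings $U_\alpha^2=\sum_I|v_uY_{I\alpha}/M_I|^2$ correspond to $K=v_u^2\diag(M_I^{-2})$, and hence to $\kappa_I=1/M_I$. With or without supersymmetry,
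\begin{equation}
\sum_\alpha w_\alpha U_\alpha^2\ \ge\ \frac{g_1}{M_3}+\frac{g_2}{M_2}+\frac{g_3}{M_1}\ ,\qquad M_1\le M_2\le M_3\ .
\end{equation}
The bound $U_\alpha^2\ge|m_{\alpha\alpha}|/M_3$ of~\cite{Krasnov} is the case of a single nonzero weight.

The mass-weighted mixings scanned in~\cite{DGKW} correspond to equal $\kappa_i$. By Eq.~(\ref{upper}), their flavor ratios lie in the convex hull of $\cP$ at every coupling strength. For NO, the supremum of their electron fraction over all textures and phases is exactly $x_*$.

\section{Conclusions}
\label{concl}

In the weak-scale seesaw with a right-handed sneutrino LSP, the lifetime and lepton flavor of a stop NLSP were expected to reflect the neutrino Yukawa couplings~\cite{GGP}. We have turned that expectation into relations that hold for every texture.

The spectrum enters through three numbers $\kappa_i$, and Eq.~(\ref{main}) gives all linear constraints on the partial widths. It replaces the lifetime limit of~\cite{CHP} with an optimal one and extends it to arbitrary sneutrino spectra and flavor weights. It also identifies compositions that are forbidden, or that require a long lifetime. Theorem~2 locates the extreme lifetimes at each composition, and Eq.~(\ref{window}) gives the whole allowed region for a single accessible sneutrino.

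The results assume three right-handed neutrinos and no lepton flavor breaking in the decay other than $Y$. With several accessible sneutrinos, we have not shown that every lifetime between the two extremes occurs.

\appendix

\section{The model}
\label{model}

The superpotential of the minimal supersymmetric standard model is supplemented by
\begin{equation}
\Delta{\cal W}=Y_{I\alpha}\,\widehat N^c_I\,\widehat L_\alpha\!\cdot\!\widehat H_u+\tfrac12(M_N)_{IJ}\,\widehat N^c_I\widehat N^c_J\ .
\end{equation}
The overall sign of $m$ is absorbed in the lepton fields. The soft masses of the singlet scalars, including those that violate lepton number, are arbitrary.

We take flavor-universal slepton masses and neglect charged lepton Yukawa couplings in the decay. The neutrino trilinear term is ${\cal A}Y$, for any matrix ${\cal A}$ acting on the singlet index. We omit higher-dimensional soft terms and assume that left- and right-handed sneutrinos are not resonantly degenerate.

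Under these conditions only $Y$ breaks the $U(3)$ symmetry of the lepton doublets. At first order in $Y$, the amplitude to produce $\ell_\alpha^+$ together with a state $X$ that has no lepton flavor is $\sum_Ia_I(X)Y_{I\alpha}$, with $a_I$ independent of $\alpha$. Squaring and summing over $X$ gives Eq.~(\ref{Kform}), with $K_{IJ}=\sum_Xa_I^*a_J$.

The same symmetry makes the loop-corrected neutrino mass at order $Y^2$ equal to $Y^T{\cal X}Y$, with ${\cal X}$ symmetric. As in the non-supersymmetric case~\cite{LMP}, such corrections are included by reading $v_u^2M_N^{-1}$ as ${\cal X}$, which we assume invertible.

To derive Eq.~(\ref{normal}), let $K>0$ and use the Takagi factorization
\begin{equation}
K^{1/2}M_N(K^{1/2})^T/v_u^2=V\kappa V^T\ ,
\end{equation}
with $V$ unitary and $\kappa=\diag(\kappa_i)$. The invertible change of variables $Z=\kappa^{-1/2}V^\dagger K^{1/2}Y$ turns Eq.~(\ref{seesaw}) into $Z^TZ=m$, and it gives $Y^\dagger KY=Z^\dagger\kappa Z$.

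If $m$ is invertible, $R=ZA^{-1}$ is orthogonal, as in~\cite{CI}. If $m$ has rank two, we use Witt's theorem: an isometry between subspaces of isometric nondegenerate quadratic spaces extends to the whole spaces~\cite{Lang}. Both $Z$ and $A$ are singular, and their kernels lie in that of $m$, so the three kernels coincide. The map $Ax\mapsto Zx$ is then an isometry between subspaces of $\mathbb C^3$, and it extends to some $R\in O(3,\mathbb C)$.

\section{The decay $\stR\to b\,\ell^+\sNR$}
\label{width}

General three-body stop widths are given in~\cite{GGP,threebody}; we need only the pure higgsino limit. Let $q$ be the higgsino momentum, with $s=q^2$, and let $k_q$ and $k_\ell$ be the quark and lepton momenta. For unit neutrino Yukawa coupling and a massless lepton,
\begin{equation}
\sum_{\rm spins}|T|^2=\frac{2|Y_t|^2\left[2(q\cdot k_q)(q\cdot k_\ell)-s\,k_q\cdot k_\ell\right]}{(s-\MH^2)^2}\ .
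\end{equation}
Averaging over the lepton direction in the rest frame of $q$ replaces $k_\ell$ by $q\,(s-\tilde m^2)/2s$. The product of the two two-body phase spaces then gives
\begin{equation}
F=\frac{|Y_t|^2}{512\pi^3\Mst^3}\int_{\tilde m^2}^{(\Mst-m_q)^2}\!ds\,
\frac{(\Mst^2-s-m_q^2)\,\lambda^{1/2}(\Mst^2,s,m_q^2)\,(s-\tilde m^2)^2}{s\,(s-\MH^2)^2}\ ,
\end{equation}
where $\lambda$ here denotes the K\"all\'en function.

The mode $t\,\nu\sNR$ has the same couplings, with $m_q=m_t$. A nonzero $m_q$ reduces both the integrand and the range of integration. Neglecting $m_b$, we conclude that $B_\ell\ge1/2$.

For $m_q=0$ we obtain Eq.~(\ref{Ktree}), with
\begin{equation}
I(r,\rho)=\int_r^1dx\,\frac{(1-x)^2(x-r)^2}{x\,(\rho-x)^2}\ ,\qquad r<1<\rho\ ,
\end{equation}
which decreases with $r$. Put $D=(\rho-1)(\rho-r)$ and $B=D\,[3\rho^2-\rho(1+r)-r]/\rho^2$. The integrand equals
\begin{equation}
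x+2(\rho-1-r)+\frac{r^2}{\rho^2x}+\frac{B}{x-\rho}+\frac{D^2}{\rho\,(x-\rho)^2}\ ,
\end{equation}
and so
\begin{equation}
I(r,\rho)=(1-r)\left[2\rho-\frac32(1+r)+\frac D\rho\right]-\frac{r^2}{\rho^2}\ln r-B\ln\frac{\rho-r}{\rho-1}\ .
\label{Iclosed}
\end{equation}

\section{Proofs of the limits}
\label{proofs}

\subsection{A trace inequality}

\noindent{\bf Lemma.} {\it Let $G$ be a Hermitian $3\times3$ matrix with $zGz^\dagger\ge0$ for all null $z$. Then $GG^*$ has real eigenvalues $g_1^2\ge g_2^2\ge g_3^2\ge0$. Take $g_1,g_2\ge0$, and give $g_3$ the sign of $\det G$. For $0\le\kappa_1\le\kappa_2\le\kappa_3$,
\begin{equation}
\inf_{R\in O(3,\mathbb C)}\Phi(R)=\sum_i\kappa_ig_i\ ,\qquad\Phi(R)\equiv\Tr(\kappa RGR^\dagger)\ .
\label{lemma}
\end{equation}
If $\kappa_1>0$ and $zGz^\dagger>0$ for all null $z$, the infimum is attained and $g_2+g_3>0$.}
\medskip

We first assume both strict conditions.

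{\it Existence of a minimum.} Each row $r$ of $R$ satisfies $rr^T=1$, so $r/|r|$ approaches the null cone as $|r|\to\infty$. By compactness, there are constants $c_1,c_2>0$ such that $rGr^\dagger\ge c_1|r|^2-c_2$ for all such rows. Hence $\Phi\to\infty$ as $R\to\infty$, and $\Phi$ has a minimum.

{\it Stationary points.} Put $G'=RGR^\dagger$, and vary $\delta R=XR$ with $X$ complex and antisymmetric. Then $\delta\Phi=2\,{\rm Re}\Tr(XG'\kappa)$. At a stationary point $G'\kappa$ is therefore symmetric:
\begin{equation}
G'_{ij}\,\kappa_j=G'^{\,*}_{ij}\,\kappa_i\ .
\label{stat}
\end{equation}
It follows that $G'_{ij}=0$ if $\kappa_i\ne\kappa_j$, and that $G'_{ij}$ is real if $\kappa_i=\kappa_j$. A real rotation commuting with $\kappa$ then brings $G'$ to a diagonal form $\diag(d)$, without changing $R^\dagger\kappa R$. This step uses only $\kappa_1>0$ and the Hermiticity of $G$.

{\it The diagonal entries.} Since $R^\dagger R^*=1$, we have $G'G'^*=R\,GG^*R^{-1}$, and also $\det G'=\det G$. Thus the $d_i^2$ are the eigenvalues of $GG^*$, and $d_1d_2d_3=\det G$. Because $R$ preserves the null cone, $G'$ is positive on it. Evaluating $G'$ on the null vectors $e_i+ie_j$, where the $e_i$ are the basis vectors, gives $d_i+d_j>0$ for $i\neq j$. At most one $d_i$ is therefore negative, and if one is, it has the smallest modulus. The $d_i$ are consequently a permutation of the $g_i$.

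{\it Ordering.} Permuting the rows of $R$ keeps it orthogonal. The minimum must therefore pair the largest $g_i$ with the smallest $\kappa_i$, and so on. This proves Eq.~(\ref{lemma}) in the strict case.

In general, replace $G$ by $G+\epsilon$. As $\epsilon\downarrow0$, $\Phi(R)$ decreases to its original value at every $R$, so the infima converge. The $g_i$ converge as well, which proves the result for $\kappa_1>0$. Replacing $\kappa$ by $\kappa+\epsilon$ gives the inequality $\Phi\ge\sum_i\kappa_ig_i$ for $\kappa_1=0$. For equality in that case, evaluate $\Phi$ at the matrices $R$ that diagonalize $G+\epsilon$ in decreasing order. There $\Phi\le\sum_i\kappa_ig_i(G+\epsilon)$, and we let $\epsilon\to0$. \hfill$\square$

A diagonal $G=\diag(d)$ with nonnegative pairwise sums satisfies the hypothesis, because a null vector obeys $|z_k|^2\le\sum_{j\ne k}|z_j|^2$. Its $g_i$ are the ordered $d_i$. This is the case used in Eq.~(\ref{phasefree}).

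\subsection{Proof of Theorem 1}

Let $K>0$ and put $G=AWA^\dagger$. By Eq.~(\ref{normal}), $w\cdot\Gamma=\Tr(\kappa RGR^\dagger)$. Since $A$ has rank at least two and its kernel is spanned by a real vector when acting on rows, $zA\ne0$ for null $z$. Admissibility of $w$ is then precisely the hypothesis of the Lemma.

The matrix $GG^*=A(Wm^*W)A^T$ has the same eigenvalues as $Wm^*Wm$, and $\det G=m_1m_2m_3\,w_ew_\mu w_\tau$. The Lemma gives Eq.~(\ref{main}) and its sharpness. For singular $K$, apply the result to $K+\epsilon$ at fixed $Y$, and use the continuity of singular values.

Every null vector is a multiple of $z=a+ib$, with $a$ and $b$ real and orthonormal. Let $R_\gamma$ be the orthogonal matrix with rows
\begin{equation}
r_1=\frac{e^\gamma z+e^{-\gamma}z^*}{2}\ ,\qquad
r_2=\frac{e^\gamma z-e^{-\gamma}z^*}{2i}\ ,\qquad r_3=a\times b\ .
\label{boost}
\end{equation}
As $\gamma\to\infty$,
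\begin{equation}
\Phi(R_\gamma)=\tfrac14(\kappa_1+\kappa_2)\,e^{2\gamma}\,zGz^\dagger+O(1)\ .
\end{equation}
If $w$ is not admissible, some $z$ has $zGz^\dagger<0$, and $\Phi\to-\infty$. \hfill$\square$

The same family justifies the test for admissibility. On the boundary of the admissible cone, some null $z$ has $zGz^\dagger=0$. Then $r_1Gr_1^\dagger+r_2Gr_2^\dagger=\tfrac12e^{-2\gamma}z^*Gz^T\to0$. By the Lemma with $\kappa=(0,1,1)$, this sum is at least $g_2+g_3\ge0$. Hence $g_2+g_3=0$.

\subsection{Proof of Theorem 2}

For $K>0$, a bound on $\Gamma_\ell$ is a bound on $Z$. The set of $Z$ with $Z^TZ=m$, composition $f$ and $\Gamma_\ell$ below a given constant is therefore compact. The minimum of $\Gamma_\ell$ at fixed $f$ is attained, and so is the maximum if $\Gamma_\ell$ is bounded.

At such an extremum, the differential of $R\mapsto(\Gamma_e,\Gamma_\mu,\Gamma_\tau)$ cannot have rank three. If it did, the image would contain a neighborhood of the extremal point, including larger and smaller widths with the same $f$. Some $w\ne0$ therefore annihilates the range of the differential, so that $R$ is stationary for $w\cdot\Gamma$. By Eq.~(\ref{stat}), after a real rotation that leaves the widths unchanged, $ZWZ^\dagger=g$ is real and diagonal. Thus $Z$ is aligned.

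Multiplying this relation by $Z^*$ on the right gives $ZWm^*=gZ^*$. Combining it with its complex conjugate gives $ZWm^*Wm=g^2Z$, which is Eq.~(\ref{eigen}).

Conversely, let $m$ be invertible and let $Wm^*Wm$ have three distinct real eigenvalues. Since $Wm^*W$ is symmetric, the left eigenvectors are mutually orthogonal for the form $m^{-1}$. They form a basis, so they can be normalized to $Zm^{-1}Z^T=1$, which is $Z^TZ=m$. Every point of Eq.~(\ref{sheets}) is therefore realized.

Next suppose that $\Gamma_\ell\to\infty$ at fixed $f$. Then $\|R\|\to\infty$, and a subsequence of $R/\|R\|$ converges to a matrix $N\neq0$ with $NN^T=0$. In three dimensions such a matrix has rank one, and its rows are multiples of one null vector $z$. Hence $f_\alpha\propto|(zA)_\alpha|^2$, and $f\in\cP$. Outside $\cP$ the width is thus bounded.

Finally, for the family in Eq.~(\ref{boost}), the composition is a smooth function of $\epsilon=e^{-\gamma}$ and of the frame $(a,b)$, including at $\epsilon=0$. Its image at $\epsilon=0$ is $\cP$. By Sard's theorem, almost every $f\in\cP$ is a regular value of this limiting map. The implicit function theorem then supplies, for every small $\epsilon>0$, a frame with exactly that composition. Along these solutions $\Gamma_\ell$ grows as $\epsilon^{-2}$. \hfill$\square$

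\end{document}
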